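# Symbol-by-Symbol Compression Achieves the Capacity Region of the Downlink Cloud Radio Access Network to Within a Constant Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the Gaussian downlink of a cloud radio access network (C-RAN) with $K$ users and $L$ base stations (BSs), each fed by its own fronthaul link of finite capacity. The compression strategy first encodes the messages and then compresses the BS signals. It is known to be optimal to within a constant gap for the sum rate, or under a sum fronthaul constraint. We prove that it is optimal to within a constant gap for the *entire capacity region under individual fronthaul constraints*, and that neither Marton's multicoding nor vector quantization is needed. Independent single-user codes and an explicit symbol-by-symbol precoder of quadratic complexity come within $0.255(L+1)+\frac12\log(2L)$ bits per user of the cut-set bound. A second precoder, with fixed-resolution uniform alphabets, comes within $3\log(L+1)+\log K+10$ bits. In contrast, the customary form of the strategy, with Gaussian test channels, has an unbounded gap and can lose a factor of $K$ in rate. Finally, for discrete memoryless channels, the compression region can be strictly smaller than the distributed decode-forward region, but a logarithmic increase in each fronthaul rate makes up the difference.

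## I. Introduction

In the downlink of a C-RAN, a centralized processor (CP) holds independent messages for $K$ users and reaches them through $L$ BSs. Each BS is attached to the CP by a noiseless fronthaul link of finite capacity [2]. The capacity region of this network is unknown. A standard design encodes the messages first and quantizes the resulting BS signals afterwards. We ask whether this two-phase architecture is approximately optimal when every link has its own capacity constraint. The answer is yes for scalar quantizers whose errors are available to the precoder. It is no for the Gaussian test channels through which the architecture is usually analyzed.

### A. Coding Strategies

Dirty-paper coding (DPC) followed by independent compression is studied in [3], and multivariate compression, which correlates the quantization noises, in [4]. Their duality with the uplink is established in [5]. All three works model quantization by additive Gaussian noise.

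Distributed decode-forward (DDF) [6] instead selects the user codewords and the fronthaul codewords jointly. It achieves the Gaussian capacity region to within a constant gap, which Ganguly, Hong and Kim [7] bound by $\frac12\log(eKL)$ bits per user.

Patil and Yu [1] formulate the *generalized compression strategy*: Marton's multicoding followed by multivariate compression, with arbitrary auxiliary variables. They show that it matches DDF under a sum fronthaul constraint, and that it achieves the Gaussian sum capacity to within a constant gap under individual constraints. They leave two questions open for individual constraints:

- Does compression achieve the whole Gaussian capacity region to within a constant gap?
- Does its rate region coincide with that of DDF?

Ghaddar and Wang [8] prove that successive block encoding achieves the DDF region if the user and fronthaul codewords may be *interleaved* in any order. This does not decide either question for the two-phase strategy.

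On the practical side, symbol-by-symbol multivariate quantizers are designed in [9], and structured downlink schemes in [10], [11]. To our knowledge, none of them has a guarantee for the whole capacity region of an arbitrary channel.

### B. Contributions

This paper answers both questions.

1. Compression achieves the Gaussian capacity region to within a constant gap under individual fronthaul constraints, with independent user codebooks and a memoryless precoder.
   - An explicit precoder reproduces any DDF scheme with scalar Gaussian variables at a cost of $0.255$ bit per user and per link (Theorem 1).
   - A fixed-resolution precoder has a gap of $O(\log KL)$ bits per user, the same order as the bound of [7] for DDF (Theorem 2).
2. No choice of Gaussian test channels achieves a constant gap. Such schemes can be essentially as poor as serving one user at a time (Theorem 3).
3. The compression and DDF regions do not coincide in general. For every discrete memoryless channel (DMC), they differ by at most a logarithmic term per link (Theorem 4).

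The first precoder combines Babai's nearest-plane rounding [12], dithered quantization [13] and modulo precoding [14], applied along the interleaved orders of [8]. The second is a form of vector perturbation [15] with selected mapping [16]. Its analysis rests on a new estimate, Lemma 2, which avoids a loss for each BS.

### C. Notation and Organization

Logarithms are to base 2. We write $\mathcal K=[1:K]$, $\mathcal L=[1:L]$, $X_{\mathcal S}=(X_l:l\in\mathcal S)$ and $R(\mathcal D)=\sum_{k\in\mathcal D}R_k$. Adding a scalar to a vector adds it to every entry. The total correlation $T(\cdot)$ is the relative entropy between a joint distribution and the product of its marginals. Also, $\operatorname{sinc}w=\sin(\pi w)/(\pi w)$.

Section II gives the model, and Section III defines the rate regions. Section IV presents the two precoders. Section V compares compression with DDF, and Section VI concludes. The theorems are proved in the appendices.

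## II. System Model

A code of length $n$ maps the messages, of rates $R=(R_1,\dots,R_K)$, to indices in $[1:2^{nC_l}]$, $l\in\mathcal L$. BS $l$ maps its index to a sequence $x_l^n$, and user $k$ estimates its message from $y_k^n$. Achievability is defined by vanishing average error probability. Except in Section V-B, the second hop is

$$\mathbf Y=\mathbf H\mathbf X+\mathbf Z,\qquad \mathbf Z\sim\mathcal N(0,\mathbf I),\tag{1}$$

with $\mathbf H\in\mathbb R^{K\times L}$ and average power at most 1 at each BS. Other powers and noise levels can be absorbed into $\mathbf H$. We write $\mathbf h_l$ for column $l$ of $\mathbf H$, and $\mathbf h_{\mathcal D,l}$ for its restriction to the rows in $\mathcal D$.

## III. Compression and Distributed Decode-Forward

### A. Compression Strategies

By [1, Theorem 1], generalized compression achieves $R\ge0$ with fronthaul $C$ if, for some $p(u_1,\dots,u_K,x_1,\dots,x_L)$ and all $\mathcal D\subseteq\mathcal K$, $\mathcal S\subseteq\mathcal L$,

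$$R(\mathcal D)\le\sum_{k\in\mathcal D}I(U_k;Y_k)-T(U_{\mathcal D}),\tag{2}$$

$$C(\mathcal S)\ge I(U_{\mathcal K};X_{\mathcal S})+T(X_{\mathcal S}).\tag{3}$$

**Definition 1.** Let $\mathcal R_{\rm COM}$ be the closed convex hull of these tuples $(R,C)$. The BS powers are averaged along with the rates and are constrained on average. Define $\mathcal R_{\rm G}$ in the same way using only jointly Gaussian distributions, where each $U_k$ may be a vector of any finite dimension.

Thus $\mathcal R_{\rm G}$ includes linear precoding and DPC, with independent or multivariate compression, time-sharing and power control.

**Definition 2.** Let $\mathcal R_{\rm SYM}$ be the closure of the set of $(R,C)$ such that

$$R_k\le I(U_k;Y_k|Q),\qquad C_l\ge H(X_l|Q),\qquad \mathbb EX_l^2\le1\tag{4}$$

for all $k$ and $l$. Here $Q$ is a time-sharing variable, the $U_k$ are independent given $Q$, and $\mathbf X$ is a function of $(U_{\mathcal K},Q)$ that is discrete given $Q$.

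In this *symbol-by-symbol* strategy, each user has its own point-to-point code. The CP maps each $K$-tuple of code symbols to $L$ quantized values and sends them losslessly to the BSs. Given $Q$, we have $T(U_{\mathcal D})=0$, and the right side of (3) is $\sum_{l\in\mathcal S}H(X_l)$. Hence

$$\mathcal R_{\rm SYM}\subseteq\mathcal R_{\rm COM}.$$

We count a tuple with negative rates as a member of a region if it becomes one when those rates are replaced by zero. The regions remain closed and convex.

### B. Distributed Decode-Forward and the Cut-Set Bound

DDF [6], [1, Theorem 2] achieves $(R,C)$ if, for all $\mathcal D$ and $\mathcal S$,

$$R(\mathcal D)-C(\mathcal S)\le\sum_{k\in\mathcal D}I(U_k;Y_k)-T(U_{\mathcal D},X_{\mathcal S}).\tag{5}$$

Let $\mathcal R_{\rm DDF}$ be the closed convex hull of these tuples. The right side of (5) is submodular on the disjoint union $\mathcal K\sqcup\mathcal L$.

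We use the following facts, due to Edmonds [18, Ch. 44]. Let $f$ be submodular with $f(\emptyset)=0$, and consider the polyhedron $\{z:z(\mathcal A)\le f(\mathcal A)\text{ for all }\mathcal A\}$.

- Each order $\prec$ of the ground set gives a *corner point* $z_i=f(\{j\preceq i\})-f(\{j\prec i\})$, which lies in the polyhedron.
- Every point of the polyhedron is dominated by a convex combination of corner points.
- For weights $\omega\ge0$, the corner point of any order along which $\omega$ is nonincreasing maximizes $\omega\cdot z$, and

$$\max\ \omega\cdot z=\int_0^\infty f(\{i:\omega_i>u\})\,du.\tag{6}$$

Take $z=(R,-C)$, and let $W_i$ denote $U_k$ or $X_l$ according to the index $i$. As in [8], the corner points of (5) are

$$R_k=I(U_k;Y_k)-I(U_k;W_{\prec k}),\qquad C_l=I(X_l;W_{\prec l}).\tag{7}$$

For the channel (1), define

$$F(\mathcal D,\mathcal S)=\tfrac12\log\det\big(\mathbf I+\mathbf H_{\mathcal D,\mathcal S^c}\mathbf H_{\mathcal D,\mathcal S^c}^T\big),$$

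and let $\mathcal P$ be the set of real $(R,C)$ with $R(\mathcal D)-C(\mathcal S)\le F(\mathcal D,\mathcal S)$ for all $\mathcal D,\mathcal S$. The distribution used in [6] is

$$\mathbf X\sim\mathcal N(0,\mathbf I),\qquad\mathbf U=\mathbf H\mathbf X+\tilde{\mathbf Z},\tag{8}$$

with independent $\tilde{\mathbf Z}\sim\mathcal N(0,\mathbf I)$. Under it, $F=\frac12\log\det\operatorname{Cov}(U_{\mathcal D},X_{\mathcal S})$, so $F$ is submodular.

The cut-set bound [6], [7] states that an achievable $R$ satisfies $R(\mathcal D)\le C(\mathcal S)+I(X_{\mathcal S^c};Y_{\mathcal D}|X_{\mathcal S})$ for some admissible input. The input covariance has trace at most $L$, so it is at most $L\mathbf I$. Therefore

$$\big(R-\tfrac12\log L,\ C\big)\in\mathcal P.\tag{9}$$

It suffices to compare $\mathcal P$ with $\mathcal R_{\rm SYM}$ one direction at a time.

**Lemma 1.** Suppose that for all $\mu\in\mathbb R_+^K$ and $\nu\in\mathbb R_+^L$, some point of $\mathcal R_{\rm SYM}$ has $\mu\cdot R-\nu\cdot C$ at least $\max_{\mathcal P}(\mu\cdot R-\nu\cdot C)-\delta\sum_k\mu_k$. Then $(R-\delta,C)\in\mathcal R_{\rm SYM}$ for every $(R,C)\in\mathcal P$.

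*Proof.* The set $\mathcal R_{\rm SYM}$ is closed and convex, and is preserved by lowering $R$ or raising $C$. A point outside it is therefore strictly separated from it by a functional $\mu\cdot R-\nu\cdot C$ with $\mu,\nu\ge0$. The hypothesis rules this out for $(R-\delta,C)$. ∎

## IV. Symbol-by-Symbol Compression

### A. Successive Rounding

Let $W=(U_{\mathcal K},X_{\mathcal L})$ be a zero-mean Gaussian vector with scalar entries and nonsingular covariance. Fix an order of its $K+L$ entries. Let $m_i(W_{\prec i})$ be the conditional mean of $W_i$, which is linear, and let $\sigma_i^2$ be the conditional variance. Put $d_i=\sqrt{12}\,\sigma_i$.

The precoder takes independent inputs $\Theta_i$, uniform on $[0,d_i)$. For a user, $\Theta_k$ is the current code symbol. For a BS, $\Theta_l$ is a dither known to that BS. The CP computes, in order,

$$W_i'=\text{the point of }\Theta_i+d_i\mathbb Z\text{ nearest to }m_i(W'_{\prec i}),\tag{10}$$

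and BS $l$ transmits $W_l'$. This takes $O((K+L)^2)$ arithmetic operations per channel use.

**Theorem 1.** *Let $\kappa=\frac12\log(\pi e/6)<0.255$. Time-sharing among precoders of the form (10) achieves the following.*

*(a) If $(R,C)$ satisfies (5) for a Gaussian vector $W$ as above with $\mathbb EX_l^2\le1$, then $(R-\kappa,C+\kappa)\in\mathcal R_{\rm SYM}$.*

*(b) If $(R,C)$ satisfies (9), in particular if $R$ is achievable with fronthaul $C$, then $(R-\Delta_1,C)\in\mathcal R_{\rm SYM}$, where*

$$\Delta_1=\kappa(L+1)+\tfrac12\log(2L).$$

The proof is in Appendix A. Since $\mathcal R_{\rm SYM}\subseteq\mathcal R_{\rm COM}$, part (b) answers the first question of [1].

A network with two BSs and two users illustrates the idea. Let $C_k=r_k$ and

$$Y_1=2^{r_1}X_1+Z_1,\qquad Y_2=GX_1+2^{r_2}X_2+Z_2,\tag{11}$$

with $G$ very large. In the order $U_1,X_1,U_2,X_2$, the CP rounds the signal for user 1 to the grid of BS 1. It then knows $GX_1$ exactly, including the rounding error, and the modulo step for user 2 absorbs it. The computation within a symbol is interleaved. The codewords, however, are all chosen beforehand, so the scheme is still a two-phase one.

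### B. Fixed-Resolution Precoding

The term $\kappa L$ in $\Delta_1$ arises because each scalar quantizer pays its own shaping loss. Selecting the $L$ quantized values together removes this linear term, and it also removes the need for entropy coding.

Give BS $l$ the uniform alphabet

$$\mathcal X_l=\frac{a_l}{N_l}\Big\{-\frac{N_l-1}2,\,-\frac{N_l-3}2,\dots,\frac{N_l-1}2\Big\},\qquad N_l=2^{b_l},\quad a_l\in[1,2].\tag{12}$$

It lies in $[-1,1]$. User $k$ has a modulus $A_k$ and a code symbol $u_k\in[0,A_k)$. The CP searches for $\mathbf x\in\prod_l\mathcal X_l$ such that each $(\mathbf H\mathbf x)_k$ is within $\frac12$ of $u_k$ modulo $A_k$. If there is none, it shifts $\mathbf u$ by successive vectors from a fixed list until there is one. The users treat the shift as noise.

**Theorem 2.** *Let $\delta=2\log(L+1)+\log K+9$.*

*(a) If $(R,b)\in\mathcal P$ and $b$ is an integer vector, then a single precoder of this form achieves $R-\delta$, using $b_l$ bits per symbol on link $l$.*

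*(b) If $(R,C)$ satisfies (9), in particular if $R$ is achievable with fronthaul $C$, then time-sharing among such precoders gives $(R-\Delta_2,C)\in\mathcal R_{\rm SYM}$, where*

$$\Delta_2=3\log(L+1)+\log K+10.$$

The proof is in Appendix B. Its main step shows that random gains $a_l$ and moduli $A_k$ spread the points $\mathbf H\mathbf x$ almost evenly modulo the $A_k$, for every $\mathbf H$. The relevant second moment involves all $2^L$ cuts, but for a set of $d$ users it is controlled by the at most $(L+1)^d$ bases of $\mathbb R^d$ formed from columns of $[\,\mathbf I\ \ \mathbf H_{\mathcal D,\mathcal L}\,]$.

Part (a) and (9) also determine, to within $\delta+\frac12\log L$ bits per user, the capacity region of any multi-antenna broadcast channel whose antennas have $b_l$-bit uniform converters with adjustable gains.

Part (b) of both theorems extends to multi-antenna nodes, and hence to complex channels. In that case $K$ and $L$ count antennas, and the gap is per receive antenna. To see this, treat each antenna as a node and give all antennas of one node the same weight in Lemma 1. The level sets in (6) then consist of whole nodes, for which the cut-set inequalities hold.

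## V. Compression versus DDF

### A. Gaussian Test Channels

A Gaussian test channel makes the quantization error independent of all user codewords. In (11), this error is amplified by $G$ and reaches user 2 as noise. Multivariate compression can suppress it only by spending fronthaul of order $\log G$. Thus the two users effectively have to take turns. The following theorem makes this precise for any $K$.

**Theorem 3.** *For every $K\ge2$ and $t\ge2$, there is a Gaussian C-RAN with $L=K$ and $C_k=r_k:=t^k$ such that $(r-\Delta_1,C)\in\mathcal R_{\rm SYM}$, whereas every $(R,C)\in\mathcal R_{\rm G}$ satisfies*

$$\sum_{k=1}^K\frac{R_k}{r_k}\le1+\frac{6K}t.\tag{13}$$

The proof is in Appendix C. As $t\to\infty$, symbol-by-symbol compression achieves $(1-o(1))\,r$, while Gaussian compression cannot exceed the multiple $(1/K+o(1))\,r$. Its gap to capacity is therefore unbounded, already for two users and two BSs.

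Up to an additive constant, the factor $K$ is the worst possible. Indeed, [1, Theorem 4] applied to one user at a time, together with time division, achieves a fraction $1/K$ of any achievable rate tuple to within a constant.

### B. Discrete Memoryless Channels

We now let the second hop be an arbitrary DMC with finite alphabets.

**Theorem 4.** *(a) If $(R,C)\in\mathcal R_{\rm DDF}$, then $(R,C')\in\mathcal R_{\rm COM}$, where $C_l'=C_l+\log(C_l+1)+4$.*

*(b) There is a deterministic channel with two BSs and two users for which $\mathcal R_{\rm COM}\subsetneq\mathcal R_{\rm DDF}$.*

The proof is in Appendix D. Part (a) is an application of the strong functional representation lemma of Li and El Gamal [17]. Part (b) answers the second question of [1] in the negative. It also shows that the interleaving in [8] cannot be dropped, as Patil and Yu suspected.

## VI. Conclusion

Encoding first and compressing afterwards is optimal to within a constant gap for the whole capacity region of the Gaussian downlink C-RAN under individual fronthaul constraints. Single-user codes and a memoryless precoder suffice. The precoder must, however, take the actual quantization errors into account, which the Gaussian noise model does not allow.

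These results do not give the exact capacity region, and the constants in Theorem 2 are larger than those of [7] for DDF. The parameters of that precoder come from an averaging argument, and we have no polynomial-time algorithm for its search. Whether an efficient memoryless precoder can attain a logarithmic gap remains open.

## Appendix A: Proof of Theorem 1

We use twice the fact that reduction modulo a constant does not increase differential entropy.

Fix an order and consider (10). Since $\Theta_i$ is uniform and independent of the earlier inputs, $\eta_i'=W_i'-m_i(W'_{\prec i})$ is uniform on $[-d_i/2,d_i/2]$ and independent of those inputs. So the $\eta_i'$ are independent, with mean zero and variances $\sigma_i^2$. The vector $W'$ is the same linear function of them as $W$ is of its Gaussian innovations. Hence $W'$ and $W$ have the same mean and covariance, and the power constraints hold. Note also that

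$$\log d_i=h(W_i|W_{\prec i})-\kappa.\tag{14}$$

Apply Definition 2 with code symbols $\Theta_k$ and $Q=(\Theta_l)_{l\in\mathcal L}$. Let $Y_k'$ be the resulting channel output. Choose $\alpha_k$ so that $\mathbb E[U_k|Y_k]=\alpha_kY_k$ under the Gaussian distribution. Since $\Theta_k\equiv W_k'\pmod{d_k}$,

$$h(\Theta_k|Y_k')\le h(W_k'-\alpha_kY_k')\le h(U_k-\alpha_kY_k)=h(U_k|Y_k).$$

The second inequality holds because the two variables have the same variance and the latter is Gaussian. As $\Theta_k$ is independent of $Q$, (14) gives

$$I(\Theta_k;Y_k'|Q)\ge\log d_k-h(U_k|Y_k)=I(U_k;Y_k)-I(U_k;W_{\prec k})-\kappa.$$

For a BS, $\Theta_l=W_l'\bmod d_l$, so $h(W_l')=\log d_l+H(W_l'|\Theta_l)$. Therefore

$$H(W_l'|Q)\le h(W_l')-\log d_l\le h(X_l)-\log d_l=I(X_l;W_{\prec l})+\kappa.$$

Thus each corner point (7) is achieved to within $\kappa$ in every coordinate. Convexity proves (a).

For (b), use the distribution (8). The right side of (5) is then

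$$F(\mathcal D,\mathcal S)-\sum_{k\in\mathcal D}\tfrac12\log\operatorname{Var}(U_k|Y_k),$$

and $\operatorname{Var}(U_k|Y_k)\le\operatorname{Var}(U_k-Y_k)=2$. Given $\mu,\nu\ge0$, order the nodes by nonincreasing weight, and let $(\rho,c)$ be the corresponding corner point of $\mathcal P$. The precoder achieves rates at least $\rho-\frac12-\kappa$ with fronthaul at most $c+\kappa$.

If BS $l$ precedes all users, then $m_l=0$, because the entries of $\mathbf X$ are independent. Its signal is then a function of its dither, so it needs no fronthaul and incurs no overhead. Every other BS has $\nu_l\le\max_k\mu_k$. The loss in $\mu\cdot R-\nu\cdot C$ is therefore at most $(\frac12+\kappa+\kappa L)\sum_k\mu_k$. Lemma 1 and (9) give (b). ∎

## Appendix B: Proof of Theorem 2

Fix $(\rho,b)\in\mathcal P$ with $b$ an integer vector. The constraints with $\mathcal D=\emptyset$ give $b\ge0$. Put $N_l=2^{b_l}$ and $\Gamma=2e(L+1)^2$, and define

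$$\Phi_N(t)=\Big|\frac1N\sum_{n=0}^{N-1}e^{2\pi int}\Big|^2,\qquad\Psi_l(t)=\int_1^2\Phi_{N_l}(at/N_l)\,da.$$

The function $\Phi_N$ has period 1, takes values in $[0,1]$, and has integral $1/N$ over a period.

**Lemma 2.** For every nonempty $\mathcal D\subseteq\mathcal K$, with $d=|\mathcal D|$,

$$\int_{\mathbb R^{\mathcal D}}\prod_{k\in\mathcal D}\operatorname{sinc}^2(w_k)\prod_{l\in\mathcal L}\Psi_l(\mathbf h_{\mathcal D,l}^T\mathbf w)\,d\mathbf w\le\Gamma^d\,2^{-\rho(\mathcal D)}.$$

*Proof.* The integral of $\Phi_N$ over an interval of length $\ell$ is at most $(\ell+1)/N$. This has two consequences. First,

$$\Psi_l(t)\le\frac{1+1/L}{N_l}\qquad\text{if }|t|>LN_l.\tag{15}$$

Second, the truncation $\psi_l(t)=\Psi_l(t)\mathbf 1\{|t|\le LN_l\}$ satisfies

$$\int\psi_l=\int_1^2\frac{N_l}a\int_{-aL}^{aL}\Phi_{N_l}(v)\,dv\,da\le2L+1.$$

For a BS $l$, put $\mathbf v_l=\mathbf h_{\mathcal D,l}$. For a user $k\in\mathcal D$, let $\mathbf v_k$ be the $k$th unit vector and put $\psi_k=\operatorname{sinc}^2$, which has integral 1. All the $\psi_i$ take values in $[0,1]$. For a $d$-element set $\mathcal B\subseteq\mathcal D\sqcup\mathcal L$, let $\det_{\mathcal B}$ be the absolute determinant of $(\mathbf v_i)_{i\in\mathcal B}$.

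Fix $\mathbf w$, and let $\mathcal S=\{l:|\mathbf v_l^T\mathbf w|>LN_l\}$. By (15), the definition of $\mathcal P$ and the Cauchy–Binet formula,

$$\prod_{l\in\mathcal S}\Psi_l(\mathbf v_l^T\mathbf w)\le e\,2^{-b(\mathcal S)}\le e\,2^{-\rho(\mathcal D)}\,2^{F(\mathcal D,\mathcal S)},$$

$$2^{F(\mathcal D,\mathcal S)}=\Big(\sum_{\mathcal B\subseteq\mathcal D\sqcup\mathcal S^c}{\det}_{\mathcal B}^2\Big)^{1/2}\le\sum_{\mathcal B\subseteq\mathcal D\sqcup\mathcal S^c}{\det}_{\mathcal B}.$$

The remaining factors of the integrand form the product $\prod_{i\in\mathcal D\sqcup\mathcal S^c}\psi_i(\mathbf v_i^T\mathbf w)$. This is at most the product over any subset $\mathcal B$ of $\mathcal D\sqcup\mathcal S^c$. Hence the integrand is at most

$$e\,2^{-\rho(\mathcal D)}\sum_{\mathcal B\subseteq\mathcal D\sqcup\mathcal L}{\det}_{\mathcal B}\prod_{i\in\mathcal B}\psi_i(\mathbf v_i^T\mathbf w),$$

an expression that no longer involves $\mathcal S$. By a linear change of variables, each nonzero term of the sum integrates to $\prod_{i\in\mathcal B}\int\psi_i\le(2L+1)^d$. There are $\binom{L+d}d\le(L+1)^d$ terms, and $e(L+1)^d(2L+1)^d\le\Gamma^d$. ∎

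Given gains and moduli, let $\mathbb T=\prod_k\mathbb R/A_k\mathbb Z$, with its uniform probability measure. Let $\Omega\subseteq\mathbb T$ be the set of $\mathbf u$ such that $\mathbf H\mathbf x=\mathbf u+\mathbf e$ in $\mathbb T$ for some $\mathbf x\in\prod_l\mathcal X_l$ and $\mathbf e\in[-\frac12,\frac12]^K$.

**Lemma 3.** There are $a_l\in[1,2]$ and $A_k\ge2^{\rho_k}/(2K\Gamma)$ for which $\Omega$ has measure at least $1/e$.

*Proof.* Put $\lambda_k=2^{\rho_k}/(K\Gamma)$ and $A_k=\lambda_k/\beta_k$. Draw all the $a_l$ and $\beta_k$ independently and uniformly from $[1,2]$.

Let $\mathbf X$ be uniform on $\prod_l\mathcal X_l$, and let $\mathbf E$ be independent and uniform on $[-\frac12,\frac12]^K$. The density $f$ of $\mathbf H\mathbf X-\mathbf E$ on $\mathbb T$ is bounded and vanishes outside $\Omega$. By the Cauchy–Schwarz inequality, $\Omega$ has measure at least $1/\int f^2$. Parseval's identity gives

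$$\int f^2=\sum_{\mathbf m\in\mathbb Z^K}\ \prod_k\operatorname{sinc}^2(w_k)\prod_l\Phi_{N_l}(a_l\mathbf h_l^T\mathbf w/N_l),\qquad w_k=\frac{m_k\beta_k}{\lambda_k}.$$

For any nonnegative function $g$,

$$\sum_{m\ne0}\int_1^2g(m\beta/\lambda)\,d\beta=\lambda\int g(w)\sum_{m\ge1:\ m<\lambda|w|<2m}\frac1m\,dw\le\lambda\int g(w)\,dw.\tag{16}$$

Indeed, if $m_0$ is the least index in the inner sum, then all its indices lie in $[m_0,2m_0-1]$, so that sum is at most 1.

Group the vectors $\mathbf m$ by their support $\mathcal D$. Average over the $a_l$, apply (16) in each coordinate of $\mathcal D$, and use Lemma 2. This gives

$$\mathbb E\int f^2\le1+\sum_{\mathcal D\ne\emptyset}\Gamma^{|\mathcal D|}2^{-\rho(\mathcal D)}\prod_{k\in\mathcal D}\lambda_k=\Big(1+\frac1K\Big)^K<e.$$

Some choice of the parameters therefore has $\int f^2<e$. ∎

*Proof of (a).* Fix the parameters of Lemma 3. A uniformly random translate of $\Omega$ covers, on average, at least a fraction $1/e$ of any given set. We can therefore choose shifts $\mathbf s_1,\mathbf s_2,\dots$ successively so that the sets $\Omega-\mathbf s_i$, $i\le j$, leave uncovered a set of measure at most $(1-1/e)^j$.

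Let $\mathbf U$ be uniform on $\mathbb T$, so its entries are independent. Let $J$ be the first $j$ with $\mathbf U+\mathbf s_j\in\Omega$. Then $\mathbb EJ\le e$. Since the geometric distribution maximizes entropy for a given mean, $H(J)\le\log(e\,\mathbb EJ)\le2\log e$.

The precoder outputs the lexicographically first $\mathbf x$ that witnesses $\mathbf U+\mathbf s_J\in\Omega$. User $k$ then observes

$$Y_k\equiv U_k+s_{J,k}+e_k+Z_k\pmod{A_k},\qquad|e_k|\le\tfrac12.$$

Since $\mathbb E(e_k+Z_k)^2\le\frac54$,

$$h(U_k|Y_k)\le H(J)+h(U_k|Y_k,J)\le2\log e+\tfrac12\log\big(2\pi e\cdot\tfrac54\big)<5.1.$$

Also $\log A_k\ge\rho_k-\log K-2\log(L+1)-\log(4e)$, and $\log(4e)<3.5$. Hence $I(U_k;Y_k)\ge\rho_k-\delta$. Finally, $H(X_l)\le b_l$ and $|X_l|\le1$. ∎

For (b), rounding the fronthaul rates separately could cost a bit per BS. The next lemma avoids this loss.

**Lemma 4.** For all $\mu,\nu\ge0$, there is $(\rho,b)\in\mathcal P$ with $b$ an integer vector and

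$$\mu\cdot\rho-\nu\cdot b\ge\max_{\mathcal P}(\mu\cdot R-\nu\cdot C)-\tfrac12\log(1+4L)\sum_k\mu_k.$$

*Proof.* Order the nodes by nonincreasing weight. We construct attenuated columns $\mathbf g_l=\theta_l\mathbf h_l$, with $\theta_l\in[0,1]$, going from the last BS to the first. Let $\mathcal D(l)$ be the set of users that precede BS $l$, and put

$$\mathbf M_l=\mathbf I+\sum_{j\in\mathcal L:\,j\succ l}\mathbf g_{\mathcal D(l),j}\,\mathbf g_{\mathcal D(l),j}^T,\qquad\zeta_l=\mathbf h_{\mathcal D(l),l}^T\mathbf M_l^{-1}\mathbf h_{\mathcal D(l),l},$$

with $\zeta_l=0$ if $\mathcal D(l)$ is empty. Set $b_l=\lfloor\frac12\log(1+\zeta_l)\rfloor$, and choose $\theta_l$ so that $1+\theta_l^2\zeta_l=4^{b_l}$. Write $\mathbf M_l^+=\mathbf M_l+\mathbf g_{\mathcal D(l),l}\mathbf g_{\mathcal D(l),l}^T$. The rank-one update formulas give

$$\frac{\det\mathbf M_l^+}{\det\mathbf M_l}=4^{b_l},\qquad\mathbf h_{\mathcal D(l),l}^T(\mathbf M_l^+)^{-1}\mathbf h_{\mathcal D(l),l}=\frac{\zeta_l}{4^{b_l}}<4.\tag{17}$$

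Let $F'$ be defined like $F$, with the columns $\mathbf g_l$. By the first identity in (17), its corner point for our order has the form $(\rho,b)$. Since $F'\le F$, this point lies in $\mathcal P$.

Now let $(\mathcal D,\mathcal S)$ be an initial segment of the order, and put $\mathbf M=\mathbf I+\sum_{j\notin\mathcal S}\mathbf g_{\mathcal D,j}\mathbf g_{\mathcal D,j}^T$. For $l\notin\mathcal S$, we have $\mathcal D\subseteq\mathcal D(l)$, and $\mathbf M$ dominates the principal submatrix of $\mathbf M_l^+$ on $\mathcal D$. By (17), $\mathbf h_{\mathcal D(l),l}\mathbf h_{\mathcal D(l),l}^T\preceq4\mathbf M_l^+$. Restricting to $\mathcal D$ gives $\mathbf h_{\mathcal D,l}\mathbf h_{\mathcal D,l}^T\preceq4\mathbf M$. Summing over $l\notin\mathcal S$,

$$\mathbf I+\mathbf H_{\mathcal D,\mathcal S^c}\mathbf H_{\mathcal D,\mathcal S^c}^T\preceq(1+4L)\mathbf M,$$

so $F(\mathcal D,\mathcal S)\le F'(\mathcal D,\mathcal S)+\frac{|\mathcal D|}2\log(1+4L)$. The level sets in (6) are initial segments, and $\int_0^\infty|\{k:\mu_k>u\}|\,du=\sum_k\mu_k$. The claim follows. ∎

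*Proof of (b).* Part (a), Lemma 4, Lemma 1 and (9) give the gap

$$\delta+\tfrac12\log(1+4L)+\tfrac12\log L\le\delta+\log(L+1)+1=\Delta_2.\qquad∎$$

## Appendix C: Proof of Theorem 3

Let $\log G=(3t+1)r_K+1$, and take

$$Y_k=V_k+2^{r_k}X_k+Z_k,\qquad V_k=G\sum_{j<k}X_j.$$

Identify the user and BS indices, and put $\mathcal E=\mathcal D\setminus\mathcal S$. The matrix $\mathbf H$ is triangular, so

$$F(\mathcal D,\mathcal S)\ge\log|\det\mathbf H_{\mathcal E,\mathcal E}|=r(\mathcal E)\ge r(\mathcal D)-r(\mathcal S).$$

Thus $(r,C)\in\mathcal P$, and Theorem 1(b) gives the first assertion.

For the converse, consider first one time slot, with a Gaussian distribution and a tuple $(\tilde R,\tilde C)$ satisfying (2) and (3). Write $U=U_{\mathcal K}$ and

$$P_k=\operatorname{Var}X_k,\qquad a_k=2^{r_k}\sqrt{P_k},\qquad\gamma_k=\tfrac12\log(1+a_k^2),$$

$$c_k=\sum_{j<k}\tilde C_j,\qquad v_k^2=\operatorname{Var}V_k,\qquad n_k^2=\operatorname{Var}(V_k|U).$$

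Apply (3) to $\mathcal S=[1:k-1]$. Its right side is at least $I(U;V_k)$. By the chain rule, it is also at least $I(X_j;U,X_{\mathcal S\setminus\{j\}})$ for each $j<k$. Since $n_k^2\ge G^2\operatorname{Var}(X_j|U,X_{\mathcal S\setminus\{j\}})$, we obtain

$$v_k\le2^{c_k}n_k,\qquad n_k\ge2^{-c_k}G\sqrt{P_j}\quad(j<k).\tag{18}$$

We have two bounds on $\tilde R_k\le I(U;Y_k)$. The first always holds:

$$\tilde R_k\le I(U;X_{\mathcal S})+I(U;Y_k|X_{\mathcal S})\le c_k+\gamma_k.\tag{19}$$

The second holds if $n_k\ge2a_k$. Then $a_k\le v_k/2$, and the triangle inequality for standard deviations, together with (18), gives

$$\tilde R_k\le\frac12\log\frac{1+(v_k+a_k)^2}{1+(n_k-a_k)^2}\le\frac12\log\frac{1+9v_k^2/4}{1+n_k^2/4}\le c_k+\log3.\tag{20}$$

Call user $k$ *active* in the slot if $a_k\ge1$ and $n_k<2a_k$. By (19) and (20), an inactive user has $\tilde R_k\le c_k+\log3$.

Suppose that users $j<k$ are both active. Then $\sqrt{P_j}\ge2^{-r_j}$, so (18) gives $G2^{-c_k-r_j}<2a_k\le2^{1+\gamma_k}$. Hence

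$$c_k+\gamma_k>\log G-r_K-1=3t\,r_K.\tag{21}$$

Now average over the slots of a time-sharing scheme with $\mathbb E\tilde C_k\le r_k$ and $\mathbb EP_k\le1$. By Jensen's inequality,

$$\mathbb E(c_k+\gamma_k)\le\sum_{j\le k}r_j+\tfrac12\le3r_K.$$

By Markov's inequality, (21) holds in at most a fraction $1/t$ of the slots, for each $k$. If $\alpha_k$ is the fraction of slots in which user $k$ is active, it follows that $\sum_k\alpha_k\le1+K/t$.

A second use of Jensen's inequality gives

$$\mathbb E[\gamma_k\mathbf 1\{k\text{ active}\}]\le\frac{\alpha_k}2\log\Big(1+\frac{4^{r_k}}{\alpha_k}\Big)\le\alpha_kr_k+\tfrac12.$$

Consequently

$$R_k\le\sum_{j<k}r_j+\log3+\tfrac12+\alpha_kr_k\le\Big(\alpha_k+\frac5t\Big)r_k.$$

Summing over $k$ proves (13). The estimates are continuous in the average powers and fronthaul rates, so (13) also holds on the closure. ∎

## Appendix D: Proof of Theorem 4

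*Proof of (a).* We use the following result [17, Theorem 1]. For finite random variables $(A,B)$, there is a finite $Q$, independent of $A$, such that $B$ is a function of $(A,Q)$ and

$$H(B|Q)\le I(A;B)+\log(I(A;B)+1)+4.$$

The map $c\mapsto c+\log(c+1)+4$ is increasing and concave, so it suffices to treat a corner point (7).

Generate the variables in the given order. Draw each $U_k$ from its conditional distribution given $W_{\prec k}$, using fresh randomness. Obtain each $X_l$ as a function of $W_{\prec l}$ and a fresh $Q_l$, by the result just quoted. Put $Q=(Q_l)_{l\in\mathcal L}$. The joint distribution of $W$ is unchanged, and $U_k$ is independent of $Q$ given $W_{\prec k}$.

For each $q$, apply generalized compression to the conditional distribution given $Q=q$. The fronthaul rates $H(X_l|Q=q)$ satisfy (3), and their averages are at most $C_l'$. The corner point of (2) has rates

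$$H(U_k|U_{\prec k},Q=q)-H(U_k|Y_k,Q=q).$$

If one of these is negative, replace that $U_k$ by a constant. This raises its rate to zero and does not lower the others. The average rate of user $k$ is thus at least

$$H(U_k|W_{\prec k},Q)-H(U_k|Y_k)=I(U_k;Y_k)-I(U_k;W_{\prec k}).\qquad∎$$

*Proof of (b).* The inclusion holds because (2) and (3) imply (5). To show that it is strict, let $X_1\in\{0,1,2\}$ and $X_2=(A,B)\in\{1,2\}\times\{0,1\}$, and set

$$Y_1=X_1+A\bmod3,\qquad Y_2=B\cdot\mathbf 1\{X_1\ne0\}.$$

Take $X_1,A,B$ independent and uniform, $U_k=Y_k$, and the order $U_1,X_1,U_2,X_2$. By (7), DDF achieves

$$(R_1,R_2,C_1,C_2)=\big(\log3,\ \tfrac23,\ \log\tfrac32,\ \tfrac53\big).$$

We show that in $\mathcal R_{\rm COM}$, the values $R_1=\log3$ and $C_1=\log\frac32$ force $R_2<0.55$.

Consider a sequence of schemes, with time-sharing variable $Q$, that approaches such a point. Put $V=(Q,U_1,U_2)$. The constraint (2) for user 1 forces

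$$H(Y_1|Q)\to\log3,\qquad H(Y_1|U_1,Q)\to0.$$

The sum-rate constraint then gives

$$R_2\le I(U_2;Y_2|U_1,Q)+o(1)\le I(V;Y_2|Y_1)+o(1).\tag{22}$$

By (3), $I(U_1,U_2;X_1|Q)\le\log\frac32+o(1)$. The same bound then holds for $I(Y_1;X_1|Q)$, so $H(Y_1|X_1,Q)\ge1-o(1)$. Since $Y_1\ne X_1$, the conditional distribution of $Y_1$ given $(X_1,Q)$ is asymptotically uniform on its two possible values. Therefore

$$\Pr(Y_1=y|Q)-\tfrac12\big(1-\Pr(X_1=y|Q)\big)\to0$$

in probability. As $Y_1$ is asymptotically uniform given $Q$, so is $X_1$. It follows that

$$H(X_1|V,Y_1)\ge H(X_1|Q)-I(U_1,U_2;X_1|Q)-H(Y_1|V)\ge1-o(1).$$

Thus, given $(V,Y_1)$, the variable $X_1$ is asymptotically uniform on the two values other than $Y_1$. On the event $Y_1\ne0$,

$$p:=\Pr(Y_2=1|V,Y_1)\le\Pr(X_1\ne0|V,Y_1)\le\tfrac12+o(1)$$

in probability. The binary relative entropy $D(p\,\|\,\frac15)$ is continuous and convex on $[0,1]$, and equals $\log\frac54$ at both $p=0$ and $p=\frac12$. Hence, for $y\ne0$,

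$$I(V;Y_2|Y_1=y)\le\mathbb E\big[D(p\,\|\,\tfrac15)\,\big|\,Y_1=y\big]\le\log\tfrac54+o(1).$$

For $y=0$, this mutual information is at most 1. Substituting into (22) gives

$$R_2\le\tfrac13+\tfrac23\log\tfrac54<0.55<\tfrac23.\qquad∎$$

## References

[1] P. Patil and W. Yu, "Generalized compression strategy for the downlink cloud radio access network," *IEEE Trans. Inf. Theory*, 2019; arXiv:1801.00394.

[2] O. Simeone, A. Maeder, M. Peng, O. Sahin, and W. Yu, "Cloud radio access network: Virtualizing wireless access for dense heterogeneous systems," *J. Commun. Netw.*, 2016.

[3] O. Simeone, O. Somekh, H. V. Poor, and S. Shamai, "Downlink multicell processing with limited-backhaul capacity," *EURASIP J. Adv. Signal Process.*, 2009.

[4] S.-H. Park, O. Simeone, O. Sahin, and S. Shamai, "Joint precoding and multivariate backhaul compression for the downlink of cloud radio access networks," *IEEE Trans. Signal Process.*, 2013.

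[5] L. Liu, Y.-F. Liu, P. Patil, and W. Yu, "Uplink-downlink duality between multiple-access and broadcast channels with compressing relays," *IEEE Trans. Inf. Theory*, 2021.

[6] S. H. Lim, K. T. Kim, and Y.-H. Kim, "Distributed decode-forward for relay networks," *IEEE Trans. Inf. Theory*, 2017.

[7] S. Ganguly, S.-E. Hong, and Y.-H. Kim, "On the capacity regions of cloud radio access networks with limited orthogonal fronthaul," *IEEE Trans. Inf. Theory*, 2021; arXiv:1912.04483.

[8] N. Ghaddar and L. Wang, "Low-complexity coding techniques for cloud radio access networks," arXiv:2408.14565, 2024.

[9] W. Lee, O. Simeone, J. Kang, and S. Shamai, "Multivariate fronthaul quantization for downlink C-RAN," *IEEE Trans. Signal Process.*, 2016.

[10] S.-N. Hong and G. Caire, "Compute-and-forward strategies for cooperative distributed antenna systems," *IEEE Trans. Inf. Theory*, 2013.

[11] I. El Bakoury and B. Nazer, "Uplink-downlink duality for integer-forcing in cloud radio access networks," in *Proc. Allerton Conf.*, 2018.

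[12] L. Babai, "On Lovász' lattice reduction and the nearest lattice point problem," *Combinatorica*, 1986.

[13] R. Zamir and M. Feder, "On universal quantization by randomized uniform/lattice quantizers," *IEEE Trans. Inf. Theory*, 1992.

[14] U. Erez, S. Shamai, and R. Zamir, "Capacity and lattice strategies for canceling known interference," *IEEE Trans. Inf. Theory*, 2005.

[15] B. M. Hochwald, C. B. Peel, and A. L. Swindlehurst, "A vector-perturbation technique for near-capacity multiantenna multiuser communication—Part II: Perturbation," *IEEE Trans. Commun.*, 2005.

[16] R. W. Bäuml, R. F. H. Fischer, and J. B. Huber, "Reducing the peak-to-average power ratio of multicarrier modulation by selected mapping," *Electron. Lett.*, 1996.

[17] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, 2018; arXiv:1701.02827.

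[18] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
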